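\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\corank}{corank}

\title{A min--max formula for bi-eulerian and\\ maximum genus directed embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
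\maketitle

\begin{abstract}
Ellingham and Ellis-Monaghan showed that an eulerian digraph with no vertex of degree $0$ mod $4$ has a \emph{bi-eulerian} embedding, one whose two faces are bounded by directed euler circuits.
We characterize all digraphs with such an embedding, by proving a min--max formula for the maximum orientable directed genus of an arbitrary eulerian digraph.
A maximum genus directed embedding can be found in polynomial time.
In contrast, deciding whether an undirected graph has an orientable bi-eulerian embedding is NP-complete, even for simple $4$-regular graphs.
We show that every $6$-edge-connected eulerian digraph has an orientable directed embedding with at most three faces, and that in an $8$-edge-connected one every directed circuit decomposition can be completed to an embedding by at most two faces. Both constants are best possible.
For $n\ge 54$ we also find the exact minimum degree thresholds for completing a circuit decomposition, and for orientable bi-eulerian embeddings of admissible digraphs and graphs: they are $\lfloor n/2\rfloor$, $\lfloor n/4\rfloor$ and $\lfloor n/6\rfloor$, respectively.
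\end{abstract}

\section{Introduction}\label{sec:intro}

The maximum orientable genus of a graph is one of the best understood parameters in topological graph theory.
Xuong's formula \cite{Xuo79} certifies that an embedding with few faces exists, Nebesk\'y's formula \cite{Neb81} certifies that none with fewer faces does, and an optimal embedding can be found in polynomial time \cite{FGM88}.

Here we consider the same problem for \emph{directed embeddings} of an eulerian digraph $D$, in which all facial walks are directed.
Let $\mu(D)$ be the least number of faces in an orientable directed embedding of $D$.
If $D$ has $n$ vertices and $m\ge1$ arcs, its maximum orientable directed genus is $(m-n+2-\mu(D))/2$.
We always have $\mu(D)\ge2$, and an orientable directed embedding with two faces is \emph{bi-eulerian}: both faces are bounded by euler circuits.
Our starting point is the following result.

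\begin{theorem}[Ellingham and Ellis-Monaghan {\cite[Theorems 4.4 and 4.5]{EEM}}]\label{eem}
Let $T$ be a directed euler circuit of an eulerian digraph $D$ with $\ell$ vertices of degree $0$ mod $4$. Some orientable directed embedding of $D$ has $T$ as a face and at most $\ell+1$ further faces. In particular, if $\ell=0$ then $D$ has a bi-eulerian embedding.
\end{theorem}

Our main result determines $\mu(D)$ with no assumption on the degrees.
Call a set of vertices \emph{odd} if it contains an odd number of vertices of degree $0$ mod $4$.
For a partition $\cP$ of $V(D)$, form $D/\cP$ by identifying each part to a single vertex and keeping all $m$ arcs.
Let $\nu(D/\cP)$ be the largest number of circuits in a directed circuit decomposition of $D/\cP$, and put $r(\cP)=m-\nu(D/\cP)$.

\begin{theorem}\label{main}
For every eulerian digraph $D$ with at least one arc,
\[
\mu(D)=\max\Bigl(\{2\}\cup\bigl\{\,3|\cP|-2r(\cP) : \cP \text{ is a partition of $V(D)$ into odd sets}\,\bigr\}\Bigr).
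\]
In particular, $D$ has a bi-eulerian embedding if and only if $3|\cP|\le 2r(\cP)+2$ for every partition $\cP$ of $V(D)$ into odd sets.
\end{theorem}

When $\ell=0$ there is no partition into odd sets, and we recover the last assertion of Theorem \ref{eem}.
The inequalities with $|\cP|\le2$ say that $\ell$ is even and that no side of a $2$-edge cut is odd.
These are the necessary conditions found in \cite{EEM}, where an eulerian graph or digraph satisfying them is called \emph{admissible}.

The problem goes back to Bonnington, Conder, Morton and McKenna \cite{BCMM02}, who asked in 2002 for a characterization of the digraphs with $\mu(D)\le3$.
Analogues of the formulas of Xuong and Nebesk\'y, and the complexity of the associated problems, were requested in \cite[Section 8]{EEM}.
Chen \cite{Chen} recently gave a formula of Xuong's type: $\mu(D)-2$ is the minimum, over all pairs of directed euler circuits, of the number of vertices at which a sign condition fails.
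He asked for an expression in terms of cuts or components \cite[Problem 2]{Chen}. Theorem \ref{main} gives one in terms of the arcs crossing a partition.

More is known for $4$-regular digraphs, where a bi-eulerian embedding is a pair of euler circuits with no common transition \cite{ABJ96}.
Geelen, Iwata and Murota \cite{GIM03} gave a polynomial-time algorithm for this case using linear delta-matroids.
A recent preprint \cite{Orth} gives a graph-theoretic min--max theorem and a combinatorial algorithm for $4$-regular digraphs.
Its criterion has the same form as ours, and we do not claim the $4$-regular case of Theorem \ref{main} as new.

One may also prescribe a directed circuit decomposition as part of the set of faces.
The relative maximum genus formulas of Bonnington \cite{Bon94} and of Archdeacon, Bonnington and \v{S}ir\'a\v{n} \cite{ABS98} then apply, but it is remarked in \cite{EEMdense} that usable sufficient conditions are hard to extract from them. That paper proves the following by a direct argument.

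\begin{theorem}[Ellingham and Ellis-Monaghan {\cite[Theorem 4.1]{EEMdense}}]\label{eemdense}
If every vertex of an $n$-vertex eulerian digraph has at least $(4n+2)/5$ neighbors, then every directed circuit decomposition can be completed to an orientable directed embedding by at most two faces.
\end{theorem}

We prove Theorem \ref{main} in a form that also covers prescribed faces (Sections \ref{sec:nec} and \ref{sec:suff}).
We deduce that the density hypothesis in Theorem \ref{eemdense} can be replaced by $8$-edge-connectivity, and we answer the minimum degree questions of \cite[Section 8]{EEM} (Section \ref{sec:cond}).
Finally we show that the problem is polynomial for digraphs and NP-complete for undirected graphs (Section \ref{sec:alg}).

The proof represents circuit decompositions by isotropic subspaces, a point of view due to Bouchet \cite{Bou87} for $4$-regular graphs.
Its linear-algebraic part is modeled on Lov\'asz's matroid parity theorem \cite{Lov80} and the extensions in \cite{GI05,GIM03}, although we prove what we need directly.
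The step that handles vertices of arbitrary degree is Lemma \ref{wiring}, which shows that the subspaces in the algebraic obstruction come from digraphs.

\section{Terminology}\label{sec:term}

\subsection{Digraphs and transition systems}

Graphs and digraphs are finite, have at least one edge or arc, and may have loops and multiple edges.
A digraph is \emph{balanced} if each vertex $v$ has equal indegree and outdegree $d_v\ge1$, and \emph{eulerian} if it is also connected.
Degrees and edge-connectivity refer to the underlying graph, so $v$ has degree $2d_v$.
As in \cite{EEM}, each arc consists of an outgoing and an incoming half-arc.
We write $A^+$ and $A^-$ for the sets of these, and $A^+(U)$ and $A^-(U)$ for those at a vertex or vertex set $U$.
The bijection $\theta:A^+\to A^-$ sends the outgoing half of each arc to its incoming half.

For a permutation $\sigma$ of a set $S$, let $\cyc(\sigma)$ be its number of cycles, and let $\|\sigma\|=|S|-\cyc(\sigma)$ be the least number of transpositions with product $\sigma$.
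The function $\|\cdot\|$ is subadditive, and additive mod $2$. We compose from right to left.

A \emph{transition system} is a bijection $\pi:A^-\to A^+$ that maps $A^-(v)$ onto $A^+(v)$ for every $v$. Its restriction to $A^-(U)$ is $\pi_U$.
Transition systems correspond to directed circuit decompositions, and the number of circuits of $\pi$ is $c(\pi)=\cyc(\theta\pi)$.
Thus $r(\cP)$ is the minimum of $\|\theta\tau\|$ over all transition systems $\tau$ of $D/\cP$.
Let $e(U)$ be the number of edges or arcs with exactly one end in $U$.
A circuit of length $j\ge2$ contributes $j-1\ge j/2$ to $\|\theta\tau\|$, so
\begin{equation}\label{rbound}
r(\cP)\ge\tfrac14\sum_{U\in\cP}e(U).
\end{equation}

\subsection{Embeddings and signs}

All embeddings are cellular.
In a directed embedding in an oriented surface, the clockwise faces (\emph{profaces}) and the anticlockwise faces (\emph{antifaces}) form two directed circuit decompositions.
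Two transition systems $\alpha,\beta$ arise in this way if and only if they are \emph{compatible}, meaning that $\alpha_v^{-1}\beta_v$ is a single cycle for every $v$; see \cite[Section 2]{EEM} or \cite[Lemma 2.1]{Chen}.
By Euler's formula the number of faces is congruent mod $2$ to $m-n=\sum_v(d_v-1)$, and so to $\ell$.
An undirected graph has an orientable bi-eulerian embedding if and only if $\mu(D)=2$ for one of its eulerian orientations $D$, since we may direct the edges along one face.

Compatibility can be relaxed to a condition on signs.
This is Chen's observation \cite[Lemma 2.2]{Chen}, and the operation used is the one behind \cite[Lemma 4.2]{EEM}.

\begin{lemma}\label{signs}
Let $\alpha,\pi$ be transition systems with $\|\alpha_v^{-1}\pi_v\|\equiv d_v-1\pmod2$ for all $v$. Then we can find in polynomial time a transition system $\pi'$ that is compatible with $\alpha$ and has $c(\pi')\le c(\pi)$.
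\end{lemma}

\begin{proof}
Each $\alpha_v^{-1}\pi_v$ has an odd number of cycles.
Suppose $h_1,h_2,h_3$ lie in three different cycles of it.
Replacing $\pi$ by $\pi\gamma$, where $\gamma$ is either $3$-cycle on $\{h_1,h_2,h_3\}$, merges these cycles.
If $h_1,h_2,h_3$ lie in this order on one cycle of $\theta\pi$, then $\gamma=(h_1\,h_2\,h_3)$ leaves $c(\pi)$ unchanged.
Otherwise we may assume that $h_1,h_2$ lie on different cycles of $\theta\pi$, and then $\gamma=(h_1\,h_2)(h_2\,h_3)$ does not increase $c(\pi)$.
Repeating this fewer than $m$ times gives $\pi'$.
\end{proof}

We treat the problems with and without prescribed faces together.

\begin{definition}
Let $k\ge1$ and let $\rho=(\rho^1,\dots,\rho^k)$ be a tuple of transition systems of $D$.
A tuple $\pi=(\pi^1,\dots,\pi^k)$ \emph{conforms} to $\rho$ if $\sum_i\|(\rho^i_v)^{-1}\pi^i_v\|$ is even for every vertex $v$.
Let $f(D,\rho)$ be the minimum of $\sum_i c(\pi^i)$ over all conforming tuples.
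\end{definition}

All conforming tuples have $\sum_ic(\pi^i)\equiv\sum_ic(\rho^i)\pmod 2$. Lemma \ref{signs} gives the following.

\begin{observation}\label{translate}
Let $\alpha,\beta$ be compatible transition systems of an eulerian digraph $D$. Then $\mu(D)=f(D,(\alpha,\beta))$, and the least number of antifaces in an embedding whose profaces are the circuits of $\alpha$ is $f(D,(\beta))$.
\end{observation}

\section{Necessary conditions for embeddings with few faces}\label{sec:nec}

Fix an eulerian digraph $D$ and a $k$-tuple $\rho$ of transition systems.

\begin{definition}
A \emph{barrier} is a pair $(\cP,\tau)$, where $\cP$ is a partition of $V(D)$ and $\tau$ is a transition system of $D/\cP$.
A part $U$ is \emph{defective} if $\sum_i\cyc(\tau_U^{-1}\rho^i_U)\not\equiv k\pmod2$.
If there are $b$ defective parts, the \emph{value} of the barrier is
\[
\val(\cP,\tau)=k|\cP|+b-k\|\theta\tau\|.
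\]
\end{definition}

\begin{proposition}\label{lower}
Every barrier satisfies $f(D,\rho)\ge\val(\cP,\tau)$.
\end{proposition}

\begin{proof}
Let $\pi$ conform to $\rho$. Since $\theta\pi^i=(\theta\tau)(\tau^{-1}\pi^i)$, subadditivity gives
\[
c(\pi^i)\ge\sum_{U\in\cP}\cyc(\tau_U^{-1}\pi^i_U)-\|\theta\tau\|.
\]
For each part $U$ the sum $\sum_i\cyc(\tau_U^{-1}\pi^i_U)$ is at least $k$, and it has the same parity as the corresponding sum for $\rho$. So it is at least $k+1$ if $U$ is defective. Summing over $i$ proves the result.
\end{proof}

Parts that are not defective can be absorbed by their neighbors.

\begin{lemma}\label{absorb}
Some barrier of maximum value either has only one part or has only defective parts.
\end{lemma}

\begin{proof}
Suppose $|\cP|\ge2$ and $U\in\cP$ is not defective.
Take an arc $(g,h)$ from $U$ to another part $U'$, and let $h'=\tau^{-1}(g)$.
Merge $U$ and $U'$, and replace $\tau$ by $\tau'=\tau\circ(h\,h')$.
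Since $\theta\tau(h')=h$, we have $\|\theta\tau'\|=\|\theta\tau\|-1$.
Each of the $k$ cycle counts on $U\cup U'$ changes by one, so $U\cup U'$ is defective exactly when $U'$ was.
The new barrier has the same value and fewer parts.
\end{proof}

If $\rho=(\alpha,\beta)$ is a compatible pair, then
\begin{equation}\label{oddparts}
\cyc(\tau_U^{-1}\alpha_U)+\cyc(\tau_U^{-1}\beta_U)\equiv\|\alpha_U^{-1}\beta_U\|=\sum_{v\in U}(d_v-1)\pmod2 .
\end{equation}
In this case the defective parts are exactly the odd parts, whatever $\tau$ is.

\begin{example}\label{ring}
A \emph{ring} in an eulerian graph is a partition of the vertices into four odd sets, arranged cyclically, with two edges between consecutive sets and none between opposite sets.
In an eulerian orientation the net flow from each set to the next is the same.
We call the ring \emph{neutral} if this flow is zero, which can be tested on any one of the four pairs of edges.
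A neutral ring has $r(\cP)=4$, so it gives a barrier of value $4$ and excludes a bi-eulerian embedding.
The simplest instance is $\Gamma_4$, where $\Gamma_n$ denotes the cycle of $n$ directed digons studied in \cite[Example 3.5]{EEM}.
\end{example}

\section{Sufficiency of the conditions}\label{sec:suff}

We now show that the bound of Proposition \ref{lower} is attained. The first two subsections involve only linear algebra.

\subsection{Lagrangian subspaces}

A \emph{split space} is a real vector space of dimension $2s$ with a symmetric bilinear form of signature $(s,s)$.
A subspace is \emph{isotropic} if the form vanishes identically on it, and \emph{Lagrangian} if it is isotropic of dimension $s$.
We use the following standard facts.
\begin{enumerate}[label=(L\arabic*)]
\item The Lagrangians are the graphs of the orthogonal maps $\mathbb R^s\to\mathbb R^s$. For $s\ge1$ they form two \emph{families}, each a connected real-analytic manifold, and $P,Q$ are in the same family if and only if $\dim(P\cap Q)\equiv s\pmod2$. For $s=0$ there is one family, with one member.
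\item If $H$ is isotropic then $H^\perp/H$ is split. Hence, if $\dim H<s$, then $H$ lies in Lagrangians of both families. Also, for each Lagrangian $P$ there is a Lagrangian $L^*\supseteq H$ with $L^*\cap P=H\cap P$: take $L^*/H$ to meet the image of $P\cap H^\perp$ trivially.
\item Let $L,P,P'$ be Lagrangians such that $P\cap P'$ is a hyperplane of $P$ not containing $L\cap P$. Then $L\cap P'=L\cap P\cap P'$. Indeed, $L\cap P\cap P'$ has codimension $1$ in $L\cap P$ and at most $1$ in $L\cap P'$, and these two spaces have dimensions of opposite parity by (L1).
\end{enumerate}

Let $W=\bigoplus_{v\in V}W_v$ be a finite orthogonal sum of split spaces, and let $L$ be a Lagrangian of $W$.
Choose a family $\Omega_v$ in each $W_v$.
For $X\subseteq V$ put $W_X=\bigoplus_{v\in X}W_v$ and $\Omega_X=\prod_{v\in X}\Omega_v$. A subscript $X$ on a vector or subspace denotes its projection to $W_X$.
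We identify $P\in\Omega=\Omega_V$ with the Lagrangian $\bigoplus_vP_v$, and define
\[
K(P)=L\cap P,\qquad \kappa=\min_{P\in\Omega}\dim K(P).
\]
By (L1), $\dim K(P)\equiv\kappa\pmod2$ for all $P\in\Omega$. We call $P$ \emph{optimal} if $\dim K(P)=\kappa$.

A nonempty set $\cR$ of Lagrangians of $W_v$ is \emph{rich} if, whenever $Q\in\cR$ and $0\ne x\in Q$, some member of $\cR$ meets $Q$ in a hyperplane of $Q$ that avoids $x$.
A rich set meets every family. By (L2) the set of all Lagrangians is rich.

\begin{lemma}\label{round}
Let $\cR$ be a rich set of Lagrangians of $W_v$, and let $P\in\Omega$.
\begin{enumerate}[(a),nosep]
\item If $P_v\in\cR$ and $\dim K(P)_v\ge2$, then replacing $P_v$ by a suitable member of $\cR\cap\Omega_v$ lowers $\dim K(P)$ by $2$. In particular, $\dim K(P)_v\le1$ for every optimal $P$.
\item We can always replace $P_v$ by a member of $\cR\cap\Omega_v$ without increasing $\dim K(P)$.
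\end{enumerate}
\end{lemma}

\begin{proof}
(a) Replace $P_v$ by a member of $\cR$ that meets it in a hyperplane not containing $K(P)_v$.
By (L3) this lowers both $\dim K(P)$ and $\dim K(P)_v$ by exactly one.
We can therefore do it a second time, and this returns us to $\Omega_v$.

(b) Choose the replacement in $\cR\cap\Omega_v$ so that the resulting $P'$ minimizes $\dim K(P')$.
By (a), $\dim K(P')_v\le1$.
Every $x\in K(P')$ with $x_v=0$ lies in $K(P)$, so $\dim K(P')\le\dim K(P)+1$. The result follows by parity.
\end{proof}

\subsection{The structure of optimal solutions}

Let $N$ be the span of the spaces $K(P)$ over all optimal $P$.

For a fixed subspace $Y$, the dimension of $Y\cap P$ is the nullity of a matrix whose entries are analytic functions of $P$.
It therefore takes its minimum on a dense open subset of $\Omega$, and the same holds if some of the $P_v$ are held fixed.
Call $P\in\Omega$ \emph{generic} if it minimizes $\dim(L\cap W_X\cap P)$ for every $X\subseteq V$.
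Generic points are optimal and form a dense open set, on which each $\dim K(P)_X$ is constant.
Since $K(P)$ varies continuously over the optimal points, any dense set of them suffices to span $N$.

Let $Z$ be the set of $v$ with $K(P)_v=0$ for generic $P$, so that $N_Z=0$.
For $v\notin Z$ and generic $P$, Lemma \ref{round}(a) shows that $x\mapsto x_v$ has rank one on $K(P)$.
Call $u,v\notin Z$ equivalent if these two maps have the same kernel, that is, if $\dim K(P)_{\{u,v\}}=1$.
The resulting \emph{classes} do not depend on the generic point $P$, and $K(P)_U$ is a line for each class $U$.

\begin{lemma}\label{classes}
For each class $U$, the space $N_U$ is isotropic.
\end{lemma}

\begin{proof}
Suppose two generic points $P,P'$ agree outside a set $X$, where $X$ is either $Z$ or a class other than $U$.
There is $x\in K(P)$ with $x_X=0$ and $x_U\ne0$.
This $x$ also lies in $K(P')$, so $K(P)_U=K(P')_U$.

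Now take $P,P'$ such that $(P'_X,P_{V\setminus X})$ is generic for every $X\subseteq V$. Such pairs are dense in $\Omega\times\Omega$.
Let $P''=(P'_U,P_{V\setminus U})$.
Applying the first paragraph repeatedly gives $K(P'')_U=K(P')_U$.
If $x\in K(P)$ and $y\in K(P'')$, then $\langle x,y\rangle=0$ because $L$ is isotropic, and $\langle x_{V\setminus U},y_{V\setminus U}\rangle=0$ because $P_{V\setminus U}$ is isotropic.
Hence $K(P)_U$ is orthogonal to $K(P')_U$.
By continuity this holds for all optimal $P,P'$, which proves the lemma.
\end{proof}

\begin{lemma}\label{structure}
There is a partition $\cU$ of $V\setminus Z$ with the following properties.
\begin{enumerate}[(a),nosep]
\item For $U\in\cU$, the space $N_U$ is a Lagrangian of $W_U$, and $U$ cannot be split into nonempty sets $U',U''$ with $N_{U'}$ and $N_{U''}$ isotropic.
\item For $U\in\cU$, the dimension of $N_U\cap Q$ is at least $1$ for all $Q\in\Omega_U$, with equality on a dense open set $\Omega_U^\circ$. As $Q$ runs over any dense subset of $\Omega_U^\circ$, the lines $N_U\cap Q$ span $N_U$.
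\item If $M=\bigoplus_{U\in\cU}N_U$, then $\kappa=|\cU|-\dim\bigl(M/(L\cap M)\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Among the partitions that refine the partition into classes and have all $N_U$ isotropic, let $\cU$ have as many parts as possible. Such partitions exist by Lemma \ref{classes}, and the second assertion of (a) is immediate.

Let $U\in\cU$, and let $\Lambda$ be any Lagrangian of $W_U$ containing $N_U$.
Apply the preceding constructions to $W_U,\Omega_U,\Lambda$ in place of $W,\Omega,L$, obtaining $N'$ and $Z'$.
For $P$ in a dense open set, $P$ is generic and $P_U$ is generic for the new problem, and we have $K(P)_U\subseteq\Lambda\cap P_U$.
Hence $Z'=\emptyset$ and $N_U\subseteq N'$.
By Lemma \ref{classes}, $N_{U'}$ is isotropic for every class $U'$ of the new problem.
By the choice of $\cU$ there is only one such class, so the minimum of $\dim(\Lambda\cap Q)$ over $Q\in\Omega_U$ is $1$.
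If $N_U$ were not Lagrangian, (L2) would let us choose $\Lambda$ so that this minimum is even.
This proves (a) and the first sentence of (b).

From now on we also require a generic point to satisfy $P_U\in\Omega_U^\circ$ for all $U\in\cU$.
Then $K(P)_U=N_U\cap P_U$, and these lines span $N_U$.
The rest of (b) follows because $N_U\cap Q$ varies continuously on $\Omega_U^\circ$.

For (c), let $\varphi:M\to M/(L\cap M)$ be the quotient map and let $P$ be generic.
The space $M\cap P=\bigoplus_U(N_U\cap P_U)$ has dimension $|\cU|$ and contains $K(P)$, so $\kappa=|\cU|-\dim\varphi(M\cap P)$.
For each $U\in\cU$ there is $x\in K(P)$ with $x_U\ne0$, and $\varphi(x)=0$. Therefore
\[
\varphi(N_U\cap P_U)\subseteq\sum_{U'\ne U}\varphi(N_{U'}\cap P_{U'}).
\]
The right side does not involve $P_U$, and $P$ remains generic as $P_U$ varies over a dense subset of $\Omega_U^\circ$.
By (b), the right side contains $\varphi(N_U)$.
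Hence $\varphi(M\cap P)=\varphi(M)$, as required.
\end{proof}

\subsection{Circulations}

Let $D$ be a balanced digraph.
Consider the real functions $x$ on $A^-(v)\cup A^+(v)$ that have equal sums on $A^-(v)$ and $A^+(v)$, with the form
\[
\langle x,y\rangle=\sum_{h\in A^-(v)}x(h)y(h)-\sum_{g\in A^+(v)}x(g)y(g).
\]
Their quotient by the constant functions is a split space $W_v^0$ of dimension $2(d_v-1)$.
A \emph{circulation} is a function on all half-arcs that satisfies the sum condition at each vertex and has the same value on both halves of each arc.
Let $L^0(D)$ be the image of the circulations in $\bigoplus_vW_v^0$. It is isotropic, because the two terms from each arc cancel.
If $D$ has $j$ components, the circulations have dimension $m-n+j$, and those with zero image have dimension $j$. So $L^0(D)$ is Lagrangian.

For a bijection $\pi_v:A^-(v)\to A^+(v)$, the functions with $x(\pi_v(h))=x(h)$ for all $h\in A^-(v)$ give a Lagrangian $P^0(\pi_v)$ of $W_v^0$.
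The intersection $P^0(\pi_v)\cap P^0(\pi_v')$ has codimension $\|\pi_v^{-1}\pi_v'\|$ in each.

Now let $D$ be eulerian and let $\rho$ be a $k$-tuple of transition systems. Put
\[
W_v=(W_v^0)^k,\qquad L=L^0(D)^k,\qquad P(\pi)_v=\bigoplus_{i=1}^kP^0(\pi^i_v),
\]
and let $\Omega_v$ be the family containing $P(\rho)_v$. Then $P(\pi)\in\Omega$ if and only if $\pi$ conforms to $\rho$.
An element $x\in L$ is a tuple $(x^1,\dots,x^k)$ of circulations, each defined up to an additive constant.
It lies in $P(\pi)$ exactly when each $x^i$ is constant on each circuit of $\pi^i$, so $\dim K(P(\pi))=\sum_ic(\pi^i)-k$.

The spaces $P(\pi)_v$ form a rich set. Indeed, if $0\ne x\in P(\pi)_v$, then $x^i(h)\ne x^i(h')$ for some $i$ and some $h,h'\in A^-(v)$, and we can replace $\pi^i_v$ by $\pi^i_v\circ(h\,h')$.
Applying Lemma \ref{round}(b) at each vertex gives
\begin{equation}\label{kappa}
f(D,\rho)=\kappa+k.
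\end{equation}

A set $U\in\cU$ need not induce a connected subdigraph of $D$. The next lemma shows that it nevertheless behaves like one.

\begin{lemma}\label{wiring}
Let $U\in\cU$ and let $P$ be generic.
\begin{enumerate}[(a),nosep]
\item The half-arcs at $U$ can be paired to form an eulerian digraph $D_U$ on $U$, containing all arcs of $D$ with both ends in $U$, such that $N_U=L^0(D_U)^k$.
\item If $x\in K(P)$ and $x_U=0$, then each $x^i$ is constant on $A^-(U)\cup A^+(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a linear functional on $W_U$ that is nonzero on the line $K(P)_U=N_U\cap P_U$, and let $\lambda$ be the functional it induces on $L$.
If (b) holds, put $j=1$ and $H=\ker\lambda$.
If (b) fails, there is a functional $\lambda'(x)=x^i(h)-x^i(h')$, with $h,h'$ half-arcs at $U$, such that $\lambda$ and $\lambda'$ are independent on $K(P)$. In that case put $j=2$ and $H=\ker\lambda\cap\ker\lambda'$.
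In both cases $H$ has codimension $j$ in $L$, and $\dim(H\cap P)=\kappa-j$.

By (L2) there is a Lagrangian $L^*\supseteq H$ with $L^*\cap P=H\cap P$.
Apply Lemma \ref{round}(b), with $L^*$ in place of $L$, at every vertex outside $U$.
We obtain a tuple $\pi$ and a point $P'\in\Omega$ with $P'_U=P_U$, with $P'_v=P(\pi)_v$ for $v\notin U$, and with $\dim(H\cap P')\le\kappa-j$.
Since $\dim K(P')\ge\kappa$, the point $P'$ is optimal and our $j$ functionals are independent on $K(P')$.

For each $i$ define a balanced digraph $D_i$ on $U$ as follows.
From $g\in A^+(U)$ follow the arcs of $D$, using the transitions of $\pi^i$ outside $U$, and pair $g$ with the first element of $A^-(U)$ that is reached.
The circulations of $D_i$ are exactly the restrictions of those circulations of $D$ that are constant across every transition of $\pi^i$ outside $U$.
Put $\Lambda=\bigoplus_iL^0(D_i)$, and for $Q\in\Omega_U$ write $P^Q=(Q,P'_{V\setminus U})$. Then
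\[
K(P^Q)_U=\Lambda\cap Q.
\]
The space $\{x\in K(P^Q):x_U=0\}$ does not depend on $Q$.
It has dimension $\kappa-1$, because $K(P')_U$ is a nonzero subspace of the line $N_U\cap P_U$.
Thus $\dim K(P^Q)=\kappa-1+\dim(\Lambda\cap Q)$.
It follows that for $Q$ in a dense open set, $\Lambda\cap Q$ is a line and $P^Q$ is optimal, so that $\Lambda\cap Q\subseteq N_U\cap Q$.
By Lemma \ref{structure}(b), $N_U\subseteq\Lambda$. Both spaces are Lagrangian, so $N_U=\Lambda$.

Permuting the $k$ summands preserves $L$ and $\Omega$, and hence $N_U$. So the spaces $L^0(D_i)$ are all equal.
If some $D_i$ were disconnected, with a component on vertex set $U'$, then $N_{U'}$ and $N_{U\setminus U'}$ would be isotropic, contrary to Lemma \ref{structure}(a).
Hence every $D_i$ is connected, and (a) holds with $D_U=D_1$.

Finally, let $x\in K(P')$ satisfy $\lambda(x)=0$. Then $x_U=0$.
So $x^i$ restricts to a circulation of $D_i$ that is constant at each vertex, and therefore constant.
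If $j=2$ this gives $\lambda'(x)=0$, contradicting the independence of $\lambda$ and $\lambda'$ on $K(P')$. Thus (b) holds.
\end{proof}

\subsection{The min--max theorem}

\begin{theorem}\label{minmax}
For every eulerian digraph $D$ and every $k$-tuple $\rho$ of transition systems, $f(D,\rho)$ is the maximum value of a barrier.
\end{theorem}

\begin{proof}
By Proposition \ref{lower} it suffices to find a barrier of value at least $f(D,\rho)$.
We use induction on $n$ and, for given $n$, on the nonnegative integer $km-f(D,\rho)$.

The barrier $(\{V(D)\},\theta^{-1})$ has value $k$ if $\kappa$ is even and $k+1$ if $\kappa$ is odd.
By \eqref{kappa} we may therefore assume that $\kappa\ge2$.
Then $\cU\ne\emptyset$, and $n\ge2$ by Lemma \ref{round}(a).

To \emph{switch} two arcs is to exchange their incoming halves.
This multiplies $\theta$ by a transposition.
It does not affect transition systems, barriers or defective parts, and it changes the value of each barrier by exactly $k$.

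\smallskip
\emph{Case 1: $D$ has a $2$-edge cut.}
Switching its two arcs produces two eulerian components $D'$ and $D''$.
In every transition system of $D$ the two arcs lie on the same circuit, and the switch splits that circuit in two.
So $f(D',\rho)+f(D'',\rho)=f(D,\rho)+k$, where $\rho$ is restricted to each component.
The union of the barriers given by induction for $D'$ and $D''$ is a barrier for $D$ of value at least $f(D,\rho)$.

\smallskip
\emph{Case 2: some $U\in\cU$ has $|U|\ge2$.}
Form $D^*$ by identifying $U$ to one vertex, and use stars for the objects associated with $(D^*,\rho)$.
For generic $P$, the space $\{x\in K(P):x_U=0\}$ has dimension $\kappa-1$.
By Lemma \ref{wiring}(b), its elements are tuples of circulations of $D^*$ with zero image at the new vertex.
Hence $\dim K^*(P^*)\ge\kappa-1$ whenever $P^*\in\Omega^*$ agrees outside $U$ with a generic point of $\Omega$.
Such points $P^*$ are dense, so one of them is optimal, and $\kappa^*\ge\kappa-1$.
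Both $f(D^*,\rho)$ and $f(D,\rho)$ have the parity of $\sum_ic(\rho^i)$, so $f(D^*,\rho)\ge f(D,\rho)$.
Each barrier for $D^*$ gives a barrier for $D$ with the same value, and we are done by induction.

\smallskip
\emph{Case 3: $D$ has no $2$-edge cut and every member of $\cU$ is a singleton.}
Take $\{v\}\in\cU$ and an arc $a$ entering $v$ that is not a loop.
Let $h$ be the incoming half of $a$, let $g$ be the half-arc paired with $h$ in $D_{\{v\}}$, and let $a'$ be the arc of $D$ containing $g$. Then $a'\ne a$.
Switch $a$ and $a'$ to obtain $D'$, in which $(g,h)$ is a loop.
Since $D-\{a,a'\}$ is connected, $D'$ is eulerian. It has the same $W$ and $\Omega$ as $D$. Put $L'=L^0(D')^k$.

Let $y\in W_v^0$ be the image of the indicator function of $\{g,h\}$.
Then $y$ lies in both $L^0(D_{\{v\}})$ and $L^0(D')$, and $\langle y,x\rangle=x(a)-x(a')$ for every circulation $x$ of $D$.
Some cycle of the underlying graph contains $a$ and avoids $a'$, so this functional is not identically zero. Hence $y\notin L^0(D)$.
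By Lemma \ref{wiring}(a), the $k$ copies of $y$ in $W$ lie in $L'\cap M$, and they are independent modulo $L$.

Since $M$ is isotropic, every $x\in L\cap M$ is orthogonal to these copies. So $x^i(a)=x^i(a')$ for all $i$, which means that $x\in L'$.
Thus $\dim(L'\cap M)\ge\dim(L\cap M)+k$.
For every $P\in\Omega$, Lemma \ref{structure}(b) and (c) now give
\[
\dim(L'\cap P)\ge\dim(M\cap P)-\dim\bigl(M/(L'\cap M)\bigr)\ge|\cU|-\dim\bigl(M/(L\cap M)\bigr)+k=\kappa+k.
\]
Hence $f(D',\rho)\ge f(D,\rho)+k$.
By induction $D'$ has a barrier of value $f(D',\rho)$, and its value in $D$ is at least $f(D,\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{minmax} to a compatible pair $\rho$, using Observation \ref{translate}.
By \eqref{oddparts}, the best barrier on a partition $\cP$ into odd sets has value $3|\cP|-2r(\cP)$.
By Lemma \ref{absorb}, the only other partition to consider is $\{V(D)\}$ when $V(D)$ is not odd, and this gives the value $2$.
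\end{proof}

For $k=1$, Theorem \ref{minmax} is a formula of Nebesk\'y's type for prescribed profaces. As noted in Section \ref{sec:intro}, such a formula was first obtained in \cite{ABS98}; we use ours because it combines directly with \eqref{rbound}.

\section{Sharp connectivity and degree conditions}\label{sec:cond}

\subsection{Edge-connectivity}

\begin{corollary}\label{six}
Let $D$ be an eulerian digraph with no odd set $U$ satisfying $e(U)=2$. Let $t$ be the largest number of pairwise disjoint odd sets $U$ with $e(U)=4$. Then $\mu(D)\le\max(3,t)$.
In particular, an admissible digraph with $t\le3$ has a bi-eulerian embedding, and a $6$-edge-connected eulerian digraph has $\mu(D)=2$ or $3$ according as $\ell$ is even or odd.
\end{corollary}

\begin{proof}
A partition with one part contributes at most $3$ in Theorem \ref{main}. For a partition into two or more odd sets, \eqref{rbound} gives
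\begin{equation}\label{charge}
3|\cP|-2r(\cP)\le\sum_{U\in\cP}\bigl(3-\tfrac12e(U)\bigr)\le t.
\end{equation}
The remaining assertions follow from $\mu(D)\equiv\ell\pmod2$.
\end{proof}

The $4$-edge-connected digraphs $\Gamma_n$, $n\ge3$, have $t=\mu=n$. So both the bound and the constant $6$ are sharp.

\begin{corollary}\label{eight}
Let $\cC$ be a directed circuit decomposition of an $8$-edge-connected eulerian digraph $D$. Then $D$ has an orientable directed embedding whose profaces are the elements of $\cC$ and which has at most two antifaces.
In particular, if $\ell$ is even, every directed euler circuit is a face of a bi-eulerian embedding.
\end{corollary}

\begin{proof}
Use Observation \ref{translate} and Theorem \ref{minmax} with $k=1$.
A barrier with one part has value at most $2$.
Any other has value at most $2|\cP|-r(\cP)\le0$, by \eqref{rbound}.
\end{proof}

Edge cuts in eulerian graphs are even, so the next example shows that $8$ is best possible, even when $\cC$ is an euler circuit.

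\begin{example}
Replace each edge of $K_{3,3}$ by a directed digon.
Let $\cP$ be the partition into singletons, let $\tau$ be the decomposition into digons, and let $\alpha$ be any directed euler circuit.
Take $k=1$ and $\rho=(\beta)$, with $\beta$ compatible with $\alpha$.
Then $\{v\}$ is defective if and only if $\|\tau_v^{-1}\alpha_v\|$ is odd.
At each vertex where this number is even, add a loop, make it a separate circuit of $\tau$, and splice it into $\alpha$. This raises $\|\tau_v^{-1}\alpha_v\|$ by one.

In the resulting $6$-edge-connected digraph the barrier has value $6+6-9=3$, so the euler circuit $\alpha$ requires at least three antifaces.
Moreover $m-1=\|\theta\alpha\|\equiv\|\theta\tau\|+\|\tau^{-1}\alpha\|\equiv9+6\pmod2$, so $m-n$ is even and the digraph is admissible.
\end{example}

\subsection{Minimum degree}

Let $\delta$ denote the minimum degree of the underlying simple graph.

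\begin{theorem}\label{dense}
Let $D$ be an eulerian digraph and $G$ an eulerian graph, each with $n$ vertices.
\begin{enumerate}[(a),nosep]
\item If $\delta(D)\ge\max(7,\lfloor n/2\rfloor)$, then every directed circuit decomposition of $D$ can be completed to an orientable directed embedding by at most two faces.
\item If $D$ is admissible and $\delta(D)\ge\max(5,\lfloor n/4\rfloor)$, then $D$ has a bi-eulerian embedding.
\item If $G$ is admissible and $\delta(G)\ge\max(9,\lfloor n/6\rfloor)$, then $G$ has an orientable bi-eulerian embedding.
\end{enumerate}
\end{theorem}

\begin{proof}
Call a vertex set $U$ \emph{large} if $|U|>\delta$.
A nonempty set that is not large has $e(U)\ge|U|(\delta+1-|U|)\ge\delta$.
If $\delta\ge\lfloor n/q\rfloor$, there are at most $q-1$ pairwise disjoint large sets.
So in (a) every edge cut has at least $7$, and hence at least $8$, arcs, and Corollary \ref{eight} applies.
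In (b) we have $t\le3$, and Corollary \ref{six} applies.

For (c), we first show that an eulerian orientation of $G$ with $\mu\ge4$ has a neutral ring.
Take a partition $\cP$ into odd sets with $3|\cP|-2r(\cP)\ge4$. Since $\ell$ is even, so is $|\cP|$.
In the sum in \eqref{charge}, each of the at most five large parts contributes at most $1$, and any other part contributes at most $-2$.
Hence there are exactly four parts, each has $e(U)=4$, and equality holds in \eqref{rbound}.
The arcs between parts therefore form four directed digons in the quotient, and $\cP$ is a neutral ring.

It remains to find an eulerian orientation with no neutral ring, and we may assume that $G$ has a ring $\cP$.
Take any eulerian orientation, and suppose $\cP$ is neutral.
For $U\in\cP$, let $a$ be the arc entering from the previous part and $a'$ the arc leaving to the next part.
Let $X$ be the set of vertices reachable within $U$ from the head of $a$.
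If the tail of $a'$ is not in $X$, then the only arc leaving $X$ is the one returning to the previous part, and so $a$ is the only arc entering $X$.
Then $e(X)=e(U\setminus X)=2$ and one of these two sets is odd, contrary to admissibility.
Thus there is a directed cycle going once around the ring. After reversing it, $\cP$ is not neutral.

We claim that no other ring $\cP'$ is then neutral.
Each nonempty intersection of a part of $\cP$ with a part of $\cP'$ has $e\le8$, and so is large.
As $\cP'\ne\cP$, there are exactly five such intersections, and exactly one of them, say $Y$, is not odd. We may therefore write
\[
\cP=\{X_1\cup Y,X_2,X_3,X_4\},\qquad \cP'=\{X_1,X_2\cup Y,X_3,X_4\}.
\]
If there are edges between $X_3$ and $X_4$, these two edges test neutrality for both rings.
Otherwise there are exactly two edges from $X_3$ to $X_2$ and exactly two from $X_3$ to $X_2\cup Y$, and again one pair of edges tests both rings. So $\cP'$ is not neutral.
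\end{proof}

None of the three floor terms can be lowered.

\begin{example}
Let $G_6$ be the $4$-regular, $4$-edge-connected graph consisting of two doubled paths $u_1u_2u_3$ and $w_1w_2w_3$ and the four edges $u_iw_j$ with $i,j\in\{1,3\}$. (It contains the forbidden configuration $F_{2,2}$ of \cite{EEM}.)
In an eulerian orientation, each doubled path either consists of two directed digons or has all its arcs directed towards one end.
The latter cannot happen for both paths, since the edge joining the two terminal ends would have to leave both of them.
So, by symmetry, we may assume that $\{u_1\},\{u_2\},\{u_3\},\{w_1,w_2,w_3\}$ is a neutral ring.
The same argument applies when the vertices of $G_6$ are replaced by odd sets.

For $q=2,4,6$ start from a directed digon, $\Gamma_4$, or $G_6$, respectively, and let $n\ge3q$.
Enlarge each vertex to a set of at least $\lfloor n/q\rfloor$ vertices joined pairwise by digons, using $n$ vertices in all, and add a loop where needed to make each set odd.
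Then $\delta\ge\lfloor n/q\rfloor-1$.
For $q=2$ we have $\mu\ge4$, so no euler circuit can be completed by two faces.
For $q=4,6$ the result is admissible, but has no orientable bi-eulerian embedding, by Example \ref{ring}.

Alternatively, let $d$ be a positive multiple of $4$. Replace each vertex of $G_6$ by $K_{d+1}$ minus two disjoint edges, attaching the four incident edges to the four vertices of degree $d-1$.
These subgraphs are $3$-edge-connected, so the result has no $2$-edge cut.
It is a simple, $d$-regular, admissible graph with no orientable bi-eulerian embedding.
This rules out the possibilities, raised in \cite[Section 8]{EEM}, that simplicity or minimum degree $6$ might suffice.
\end{example}

\section{Complexity of finding the embeddings}\label{sec:alg}

\subsection{Digraphs}

In this subsection all matrices are symmetric with zero diagonal over $\mathrm{GF}(2)$, and $B[F]$ is the principal submatrix of $B$ indexed by $F$. The empty matrix is nonsingular.
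We use two known results. The second is a case of the algorithm for linear delta-matroid parity.

\begin{theorem}[Cohn and Lempel \cite{CL72}]\label{cl}
Let $T$ be a directed euler circuit of a $4$-regular digraph, and let $B_{uv}=1$ exactly when the distinct vertices $u,v$ occur along $T$ in the order $u,v,u,v$. Changing the transitions of $T$ at the vertices of a set $F$ gives a decomposition into $1+\corank B[F]$ directed circuits.
\end{theorem}

\begin{theorem}[Geelen, Iwata and Murota \cite{GIM03}]\label{gim}
Given matrices $B,C$ indexed by a set $J$, and $X\subseteq J$, we can find in polynomial time sets $F,F'\subseteq J$ that minimize $|F\sd F'\sd X|$ subject to $B[F]$ and $C[F']$ being nonsingular.
\end{theorem}

\begin{theorem}\label{poly}
A maximum genus orientable directed embedding of an eulerian digraph can be found in polynomial time. The same holds if the profaces are prescribed.
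\end{theorem}

\begin{proof}
By Lemma \ref{signs} and Observation \ref{translate}, it suffices to find a conforming tuple attaining $f(D,\rho)$, where $k\le2$.
We may assume that $D$ is not a directed cycle. Let $\alpha$ be the transition system of a directed euler circuit.

For a vertex $v$ with $A^-(v)=\{h_0,\dots,h_{d-1}\}$, replace $v$ by $d$ strands, where strand $j$ leads from $h_j$ to $\alpha(h_j)$.
Let strand $0$ cross strands $1,\dots,d-1$ in that order, at new vertices of degree $4$.
Doing this for all $v$ gives a $4$-regular digraph with an euler circuit that follows the strands.
Changing its transitions at the crossings $j_1<\dots<j_s$ belonging to $v$ produces the bijection
\[
\pi_v=\alpha_v\circ(h_0\,h_{j_s})\circ\dots\circ(h_0\,h_{j_1}).
\]
Adding or removing the index $j$ multiplies $\pi_v$ on the right by a transposition $(h_i\,h_j)$ with $i<j$.
These $d-1$ transpositions form a spanning tree on $A^-(v)$, so a nonconstant function on $A^-(v)$ differs on the two ends of one of them.
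Hence the $k$-tuples of bijections of this special form already give a rich set in $W_v$. By Lemma \ref{round}(b) and \eqref{kappa}, they suffice to attain $f(D,\rho)$.

Let $B$ be the direct sum of $k$ copies of the matrix in Theorem \ref{cl}, let $J$ be its index set, and let $J_v\subseteq J$ consist of the indices coming from $v$.
Each $F\subseteq J$ determines a tuple with $k+\corank B[F]$ circuits in total.
Whether the tuple conforms at $v$ depends only on the parity of $|F\cap J_v|$.
So we can choose $X\subseteq J$ such that $F$ conforms if and only if $|(F\sd X)\cap J_v|$ is even for all $v$.
Let $C$ have a $1$ exactly in those positions indexed by two distinct elements of the same $J_v$.
Then $C[F']$ is nonsingular if and only if every $|F'\cap J_v|$ is even.

Let $F,F'$ be given by Theorem \ref{gim}, and put $z=|F\sd F'\sd X|$.
The set $F'\sd X$ conforms and differs from $F$ in $z$ elements.
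Adding or removing one index changes the corank by one, so $\corank B[F'\sd X]\le z$.
On the other hand, any conforming set $F_1$ contains a set $F_0$ with $B[F_0]$ nonsingular and $|F_1\setminus F_0|=\corank B[F_1]$.
The pair $F_0,\,F_1\sd X$ shows that $z\le\corank B[F_1]$.
Thus $F'\sd X$ gives an optimal tuple.
\end{proof}

\subsection{Undirected graphs}

For a graph with a prescribed euler circuit face the orientation is determined, and Theorem \ref{poly} applies. Without such a face, choosing the orientation is hard.

\begin{theorem}\label{npc}
Deciding whether an eulerian graph has an orientable bi-eulerian embedding is NP-complete, even for simple $4$-regular graphs.
\end{theorem}

\begin{proof}
The problem is in NP.
We reduce from the satisfiability problem in which each clause lists four variables and requires exactly two of its entries to be true. This is NP-complete by Schaefer's dichotomy theorem \cite{Sch78}.
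We may assume that the incidence graph of variables and clauses is connected, since adding a clause $(x,y,x',y')$ with new variables $x',y'$ does not affect satisfiability.

First we build a connected $4$-regular graph $G_0$.
For each clause $C$ take two \emph{clause vertices} $C^-$ and $C^+$.
For each occurrence of a variable in a clause $C$ take a \emph{valve}, which is a vertex with two \emph{left} and two \emph{right} half-edges.
Join one left half-edge to $C^-$ and one right half-edge to $C^+$.
Arrange the valves of each variable cyclically, and join the remaining right half-edge of each to the remaining left half-edge of the next.

Call an eulerian orientation of $G_0$ \emph{valid} if at each valve the two left half-edges both enter or both leave.
In a valid orientation the valves of a given variable all point from left to right (true) or all point from right to left (false).
Balance at $C^-$, or equivalently at $C^+$, says that $C$ is satisfied.
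So $G_0$ has a valid orientation if and only if the instance is satisfiable.

Now form $G$ by replacing each vertex of $G_0$ by a gadget.
A clause vertex becomes a $K_4$, with one external edge at each of its vertices.
A valve becomes a chain $v_1,H_1,v_2,H_2,v_3,H_3,v_4$, where each $H_i$ is a $K_4$ with two of its vertices joined to $v_i$ and the other two joined to $v_{i+1}$.
The left half-edges are attached to $v_1$ and the right ones to $v_4$.
The graph $G$ is simple, connected and $4$-regular, and it has an even number of vertices.

Suppose some eulerian orientation of $G$ has a bi-eulerian embedding.
For each valve, the three sets $\{v_i\}\cup V(H_i)$ and the set of all other vertices form a ring.
By Example \ref{ring} this ring is not neutral, so the two left half-edges have the same direction.
Thus the induced orientation of $G_0$ is valid.

Conversely, take a valid orientation of $G_0$ and a directed euler circuit $T$ of it.
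At each gadget, $T$ pairs the two entering edges with the two leaving edges.
It suffices to orient each gadget and find two systems of transitions in it that differ at every vertex, each of which decomposes the gadget into two trails realizing this pairing.
Substituting these into $T$ then gives two compatible euler circuits of an orientation of $G$.

For a $K_4$, label the vertices so that trails are required from $1$ to $4$ and from $2$ to $3$. The two pairs of trails
\[
134,\ \ 24123\qquad\text{and}\qquad 124,\ \ 23413
\]
use the same six arcs and have different transitions at every vertex.

For a valve, direct all edges outside the $H_i$ in the direction of the valve, and treat each $H_i$ as above with an arbitrary pairing.
Every choice of transitions at $v_1,\dots,v_4$ gives two trails covering the gadget, and changing the transitions at one $v_i$ changes the overall pairing.
Choose the first system to realize the required pairing. The second differs from it at all four vertices $v_i$, so it realizes the same pairing.
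\end{proof}

\section{Conclusion and Future Directions}

For digraphs, the maximum orientable directed genus now has a Nebesk\'y-type formula and a polynomial-time algorithm, to accompany the Xuong-type formula of \cite{Chen}.
For undirected graphs, Theorem \ref{npc} shows that there is no comparable certificate for the absence of an orientable bi-eulerian embedding unless $\mathrm{NP}=\mathrm{coNP}$, although Corollaries \ref{six} and \ref{eight} apply to every eulerian orientation.

We have not tried to optimize the constants $7$, $5$ and $9$ in Theorem \ref{dense}, so the three thresholds are determined only for $n\ge14$, $n\ge20$ and $n\ge54$, respectively.
It would also be interesting to know whether the undirected problem remains NP-complete for planar graphs.

\end{document}
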